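\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\bR}{\mathbb R}
\newcommand{\bU}{\mathbb U}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\one}{\mathbf 1}

\title{Compact branch point replacements in the stable tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rembart and Winkel turned the stable tree into a compact binary tree by inserting a rescaled Ford tree at each branch point. This realises the branch point weights of Goldschmidt and Haas as lengths. We determine all self-similar insertions that give a compact space. The criterion consists of two integral tests and holds for every scaling exponent, with no further moment or symmetry assumption. It tells us exactly which local attachment rules give a compact embedding of the stable line-breaking construction. We then prove that no such embedding is exchangeable. Finally, we find the scaling limit of decorated Galton--Watson trees at the exponent of the Rembart--Winkel construction, a case left open by S\'enizergues, Stef\'ansson and Stufler.
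\end{abstract}

\section{Introduction}

The stable trees of Duquesne and Le Gall \cite{DLG} are the scaling limits of critical Galton--Watson trees whose offspring law is attracted to a stable law of index $\alpha$. For $\alpha=2$ one obtains Aldous's Brownian continuum random tree (CRT) \cite{Ald}, which is binary. For $\alpha\in(1,2)$, the case considered here, every branch point has infinite degree. We write
\[
\beta=1-1/\alpha\in(0,1/2),\qquad \beta'=\beta/(1-\beta)=\alpha-1 .
\]
Let $(\cT,d,\rho,\mu)$ be a stable tree with root $\rho$ and mass measure $\mu$, and let $(\Sigma_k,k\ge0)$ be an i.i.d.\ sample from $\mu$. We call this pair the \emph{labelled} stable tree and put $\cT_k=\bigcup_{i\le k}[[\rho,\Sigma_i]]$.

Goldschmidt and Haas \cite{GH} grow $(\cT_k,k\ge0)$ together with \emph{weights} $W_k^{(i)}$ at the branch points $v_i$ of $\cT_k$. At step $k$ they choose a point in proportion to the length measure on $\cT_k$ plus $\sum_iW_k^{(i)}\delta_{v_i}$. They then split the next increment $S_{k+1}-S_k$ of a Mittag-Leffler Markov chain. An independent ${\rm Beta}(1,1/\beta-2)$ proportion becomes a new branch at the chosen point, and the rest is added to the weight of that point.

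They asked whether the weights can be understood as lengths. Rembart and Winkel \cite[Theorems 1.4--1.6]{RW} showed that they can. Replacing each branch point by a rescaled Ford CRT of index $\beta'$ produces a compact binary tree, and the weights are lengths of subtrees of the inserted trees.

Other insertions have been studied too. Circles give the looptrees of Curien and Kortchemski \cite{CK}. Sufficient conditions for the compactness of recursive gluings appear in \cite{RW18,Sen}. The closest general result is due to S\'enizergues, Stef\'ansson and Stufler \cite{SSS}. They insert i.i.d.\ spaces, scaled by the $\gamma$th power of the width of the branch point, and attach the subtrees at i.i.d.\ points. They prove compactness when $\gamma>\alpha-1$ and the diameter has a moment of some order $p>\alpha/\gamma$. The construction of \cite{RW} has $\gamma=\alpha-1$ and is not covered. Our first result is a necessary and sufficient condition that contains both situations.

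For $v$ in the set $\Br$ of branch points of $\cT$, let $\cS_0^v,\cS_1^v,\ldots$ be the components of $\cT\setminus\{v\}$ that do not contain $\rho$, listed by smallest label. Let $M_v$ be their total mass and $q^v=(\mu(\cS_j^v)/M_v,\,j\ge0)$ their relative masses. If $\mu_j^v$ is the $j$th largest of the masses $\mu(\cS_i^v)$, the \emph{width} of $v$ is
\[
\Delta_v=\lim_{j\to\infty}\Gamma(\beta)\,j\,(\mu_j^v)^{1-\beta}.
\]
It does not depend on the labels.

A \emph{decoration} is a compact metric space $(B,\delta)$ with a root $o$ and a sequence of points $(x_j,j\ge0)$. Two numbers will matter:
\[
H=\max_{x\in B}\delta(o,x),\qquad Y=\delta(o,x_0).
\]
A \emph{self-similar replacement} is specified by an exponent $\kappa>0$ and a probability kernel $K$ from sequences $q$ to decorations. Given the labelled stable tree, take independent decorations $(B^v,\delta_v,o^v,(x_j^v))\sim K(q^v,\cdot)$, $v\in\Br$. We insert $B^v$ at $v$, scaled by $M_v^\kappa$, attaching $\cS_j^v$ to $x_j^v$ and the root component to $o^v$.

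Formally, let $\cT^*=(\cT\setminus\Br)\sqcup\bigsqcup_vB^v$, and let $\varphi\colon\cT^*\to\cT$ contract each $B^v$ to $v$. Define $\pi_v\colon\cT^*\to B^v$ by $\pi_vz=z$ if $z\in B^v$, by $\pi_vz=x_j^v$ if $\varphi z\in\cS_j^v$, and by $\pi_vz=o^v$ otherwise. Set
\begin{equation}\label{dstar}
d^*(z,z')=c\,d(\varphi z,\varphi z')+\sum_{v\in\Br}M_v^\kappa\,\delta_v(\pi_vz,\pi_vz')\in[0,\infty].
\end{equation}
Here $c=1$ if the original lengths are kept, as in \cite{RW}, and $c=0$ if they are discarded, as in \cite{CK,SSS}. Points at distance zero are identified. Since $\mu(\Br)=0$, we can view $\mu$ as a measure on $\cT^*$.

Write $\bar q=1-q_0$. Let $\nu$ be the $\sigma$-finite measure on sequences $q$ under which $\bar q$ has density $\beta x^{-1-\beta}(1-x)^{\beta-1}$ on $(0,1)$ and, given $\bar q$, the sequence $(q_j/\bar q,\,j\ge1)$ has the ${\rm GEM}(1-\beta,-\beta)$ law. Let $\Lambda[\,\cdot\,]$ denote integration against $\Lambda=\nu(dq)K(q,dB)$. Our two tests are
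\[
{\rm(A)}\quad\Lambda[Y\wedge1]<\infty,\qquad\qquad({\rm B}_h)\quad\Lambda\big[H^{1/\kappa};H>h\big]<\infty .
\]

\begin{theorem}[Branch point replacement]\label{main}
Consider any self-similar replacement and $c\in\{0,1\}$.
\begin{enumerate}
\item[\rm(i)] If {\rm(A)} holds and $({\rm B}_h)$ holds for all $h>0$, then $(\cT^*,d^*)$ is a.s.\ compact. It is the Gromov--Hausdorff--Prokhorov limit of the spaces obtained by replacing the branch points one at a time, in any order.
\item[\rm(ii)] If {\rm(A)} holds and $({\rm B}_h)$ holds for some but not all $h>0$, then $(\cT^*,d^*)$ is a.s.\ bounded but not totally bounded.
\item[\rm(iii)] In all other cases $(\cT^*,d^*)$ a.s.\ has infinite diameter. If {\rm(A)} fails, then $d^*(\rho,\Sigma_0)=\infty$ a.s.
\end{enumerate}
\end{theorem}

The proof shows that the two visible obstructions are the only ones. Almost surely, $\cT^*$ is compact if and only if $d^*(\rho,\Sigma_0)<\infty$ and the diameters of the inserted spaces tend to zero.

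\begin{corollary}[Decorations scaled by width]\label{width}
Let $\gamma>0$. Insert i.i.d.\ copies of a random decoration $B$, independent of the labelled stable tree, scaling the copy at $v$ by $\Delta_v^\gamma$. Then $\cT^*$ is a.s.\ compact if and only if
\[
\bE\big[H^{\alpha/\gamma}\big]<\infty\qquad\text{and}\qquad\big(\gamma>\alpha-1\ \text{ or }\ x_0=o\text{ a.s.}\big).
\]
Otherwise it a.s.\ has infinite diameter.
\end{corollary}

The tree of \cite{RW} is the case where $\gamma=\alpha-1$, $B$ is a Ford CRT and $x_0=o$. Ford CRTs are self-similar fragmentation trees \cite{HMPW}, so their heights have all moments \cite{Haas}. The corollary shows that the choice $x_0=o$ is forced at this exponent. It also shows that, once this choice is made, every $\gamma>0$ is admissible. For $\gamma>\alpha-1$ it lowers the moment assumption in the compactness theorem of \cite{SSS} to the exact threshold.

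We return to line-breaking. Given $0<s_1<s_2<\cdots$, start from $B_1=[0,s_1]$, rooted at $o=0$. Form $B_{m+1}$ by gluing a segment of length $s_{m+1}-s_m$ to a point of $B_m$. An \emph{attachment rule} specifies this point, by a segment number and a relative position on that segment, as a measurable function of $(s_1/s_m,\ldots,s_m/s_m)$ and an auxiliary random variable $U$. Ford's growth rule \cite[Algorithm 1.2]{RW} is one example.

\begin{algorithm}[Two-colour construction with a general rule]\label{alg}
Run the Goldschmidt--Haas construction, and give each branch point an independent copy of $U$. We grow trees $\cT_k^*$ with marked subtrees $\cR_k^{(i)}$.
\begin{enumerate}
\item[0.] Let $\cT_0^*=\cT_0$, with nothing marked.
\item[1.] If step $k$ creates a branch point $v_i$ inside an edge, let $J_k^*$ be the corresponding unmarked point of $\cT_k^*$. If it selects an existing branch point $v_i$, choose $J_k^*\in\cR_k^{(i)}$ by applying the rule to the successive weights of $v_i$.
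\item[2.] Glue a segment of length $S_{k+1}-S_k$ to $J_k^*$. Add its initial part of length $W_{k+1}^{(i)}-W_k^{(i)}$ to the $i$th marked subtree.
\end{enumerate}
\end{algorithm}

Whatever the rule, $\cR_k^{(i)}$ has length $W_k^{(i)}$, and contracting the marked subtrees gives back $\cT_k$. Ford's rule gives \cite[Algorithm 1.3]{RW}. Let $(S'_m,m\ge1)$ be the total lengths in Ford's line-breaking construction of index $\beta'$. They form a strictly increasing Markov chain with Mittag-Leffler marginals $S_m'\sim{\rm ML}(\beta',m-\beta')$. Let $B$ be the completion of $\bigcup_mB_m$ when the rule is applied to $s_m=S'_m$, and let $H$ be its height.

\begin{theorem}[Convergence of two-colour trees]\label{rules}
If $B$ is a.s.\ compact and $\bE[H^{1/\beta}]<\infty$, then $\cT_k^*$ converges a.s.\ in the Gromov--Hausdorff sense to a compact $\bR$-tree, jointly with its marked subtrees. Contracting the marked subtrees of the limit gives $\cT$. The limit is binary if the rule always picks interior points of edges. For every other rule, $(\cT_k^*,k\ge0)$ a.s.\ has no compact limit.
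\end{theorem}

All these constructions treat the subtree $\cS_0^v$ differently from the others, so they depend on the labels. One would prefer a marked CRT in which an i.i.d.\ sample displays the weights. We show that there is none, even if marked length inside the edges of $\cT_k$ is allowed and ignored.

To state this, let the $B^v$ be any pointed $\bR$-trees, with any joint law and any dependence on the labelled stable tree. Define $d^*$ by \eqref{dstar} without the factors $M_v^\kappa$. For a finite set $A$ of labels, let $\ell_v(A)$ be the length of the subtree of $B^v$ spanned by $o^v$ and the points $\pi_v\Sigma_a$, $a\in A$. For $a\ne b$, let $a\wedge b$ be the branch point at which the paths to $\Sigma_a$ and $\Sigma_b$ separate.

We say that the replacement \emph{represents the weights} if the sequence of trees $\cT_k$, with weight $\ell_v(\{0,\ldots,k\})$ at each branch point $v$ of $\cT_k$, has the Goldschmidt--Haas law. We call it \emph{exchangeable} if the joint law of the arrays $(d(\rho,\Sigma_a))$, $(d(\Sigma_a,\Sigma_b))$ and $(\ell_{a\wedge b}(A))$ is invariant under finite permutations of the labels. This holds whenever the labelled points are an i.i.d.\ sample from a measure on the marked tree.

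\begin{theorem}[No exchangeable embedding]\label{nogo}
If an exchangeable replacement represents the weights, then $d^*(\rho,\Sigma_0)=\infty$ a.s.
\end{theorem}

The proof of Theorem \ref{main} leads to a discounted tree sum in the sense of Aldous and Bandyopadhyay \cite{AB}. A\"id\'ekon, Hu and Shi \cite{AHS} located the tail exponent at which such sums become unbounded. The critical moment was treated by Zhang \cite{Zhang} for deterministic discounts and by Skiredj and Berrada \cite{SB} for branching random walks with finite offspring. Lemma \ref{rays} is the variant we need, for infinite offspring and marks that depend on the offspring. Its main step, ruling out two large marks on one ray, is also used in \cite{SB}.

Section \ref{prelim} collects what we need about stable trees. Theorem \ref{main} and its corollary are proved in Section \ref{compact}, and Theorems \ref{rules} and \ref{nogo} in Section \ref{lines}. Section \ref{discrete} treats discrete decorated trees at the exponent $\gamma=\alpha-1$. Results from \cite{RW} are numbered as in its first arXiv version.

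\section{Spines, masses and weights}\label{prelim}

\subsection{Known results on the stable tree}

The following description is due to Haas, Pitman and Winkel \cite[Corollary 10]{HPW} and Pitman and Winkel \cite{PW}. For the form used here, see \cite[Proposition 1.9, Lemma 3.3, Theorem 3.10, Corollary 3.11 and Proposition 3.12]{RW}.

\begin{prop}[Spinal decomposition]\label{spine}\
\begin{enumerate}
\item[\rm(i)] The branch points $v$ of $\cT$ on $\cT_0=[[\rho,\Sigma_0]]$, in order from the root, correspond to the atoms $(t,q_t)$ of a Poisson point process on $(0,\infty)$ with intensity $dt\,\nu(dq)$. Here $q^v=q_t$ and $M_v=R_{t-}$, where $R_t=\prod_{s\le t}q_{s,0}$.
\item[\rm(ii)] Rescale each component of $\cT\setminus\cT_0$ to unit mass, dividing distances by its mass to the power $\beta$, and relabel its sample points increasingly. This gives i.i.d.\ labelled stable trees. They are independent of the point process and of the allocation of labels to components.
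\item[\rm(iii)] For $k\ge1$, the component of $\cT\setminus\cT_{k-1}$ containing $\Sigma_k$ has a ${\rm Beta}(\beta,k)$ mass.
\end{enumerate}
\end{prop}

The process $-\log R$ is a subordinator without killing. We also have
\begin{equation}\label{widtheq}
\Delta_v=(M_v\bar q^{\,v})^{1-\beta}D_v,
\end{equation}
where $D_v$ is the $(1-\beta)$-diversity of $(q_j^v/\bar q^{\,v},j\ge1)$. Under $\nu$, the diversity $D$ is independent of $\bar q$ and has law ${\rm ML}(1-\beta,-\beta)$. In particular, it is positive and has all positive moments \cite[Chapter 3]{Pit}.

The next result is the part of \cite{RW} on which Section \ref{lines} relies. It follows by reading off the marked lengths in their Algorithm 4.11.

\begin{prop}[{\cite[Theorem 4.6, Remark 4.12, Proposition 4.14]{RW}}]\label{weights}
Let $W_{v,m}$ be the weight of $v$ in the Goldschmidt--Haas construction while $v$ has degree $m+2$. The sequences $(\Delta_v^{-\beta'}W_{v,m},m\ge1)$, with $v$ in order of appearance, are i.i.d.\ copies of $(S'_m,m\ge1)$. They are independent of the labelled stable tree.
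\end{prop}

\subsection{The cascade of spines}

Let $u(0)=\cT$. For $k\ge1$, let $u(k)$ be the component of $\cT\setminus\cT_{k-1}$ containing $\Sigma_k$. For $u=u(k)$, write $P_u$ for its mass and $I_u=\cT_k\setminus\cT_{k-1}$ for its \emph{spine}, with $\cT_{-1}=\varnothing$. The \emph{children} of $u$ are the components of $u\setminus I_u$, and their masses add up to $P_u$. This makes $\bU=\{u(k),k\ge0\}$ a family tree, which we index as an Ulam--Harris tree by ranking children by mass. A \emph{ray} is an infinite line of descent from $u(0)$. Every branch point lies on exactly one spine.

Given a self-similar replacement, let $\omega_u$ consist of the point process of Proposition \ref{spine}(i) for the rescaled subtree $u$, the decorations at its atoms, and the allocation of relative labels to the children of $u$. The decorated point process is Poisson with intensity $dt\,\Lambda$. By Proposition \ref{spine}(ii), the $\omega_u$ are i.i.d., and $P_u$ is a function of the data of the strict ancestors of $u$.

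The index $u(k)$ and the mass $P_{u(k)}$ are determined by $\omega_{u(0)},\ldots,\omega_{u(k-1)}$. Hence $(\omega_{u(k)},k\ge0)$ is also an i.i.d.\ sequence. Since ${\rm Beta}(\beta,k)$ is stochastically smaller than ${\rm Beta}(1,k)$, we have for $x\in(0,1)$
\begin{equation}\label{count}
\bE\,\#\{u\colon P_u>x\}\le\sum_{k\ge0}(1-x)^k=1/x .
\end{equation}
For $x\ge1$ the left-hand side vanishes.

\begin{lemma}\label{rays}
Let $\eta_u=f(\omega_u)\ge0$ have finite mean $e$, and let $\kappa>0$. Almost surely, $\{u\colon P_u\eta_u>\varepsilon\}$ is finite for every $\varepsilon>0$, and
\[
\lim_{\varepsilon\downarrow0}\ \sup_{\rm rays}\ \sum_{u\in{\rm ray}}(P_u\eta_u)^\kappa\,\one\{P_u\eta_u\le\varepsilon\}=0 .
\]
\end{lemma}

\begin{proof}
Call $u$ \emph{$\varepsilon$-large} if $P_u\eta_u>\varepsilon$. As $\eta_u$ is independent of $P_u$, \eqref{count} bounds the expected number of $\varepsilon$-large vertices by $e/\varepsilon$. This gives the first claim.

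Condition on the data of $u$ and its ancestors, and apply this bound to the family of each child of $u$. The conditional expected number of $\varepsilon$-large strict descendants of $u$ is then at most $eP_u/\varepsilon$. Now count the pairs $(u,w)$ of $\varepsilon$-large vertices with $w$ a strict descendant of $u$ and $P_u\le\varepsilon^3$. Their expected number is at most $(e/\varepsilon)\,e\varepsilon^2=e^2\varepsilon$. By the Borel--Cantelli lemma, there is no such pair for $\varepsilon=2^{-n}$ once $n$ is large.

The expected sum of $P_u^2$ over generation $g$ is $\theta^g$ for some $\theta<1$. So generation $g$ contains a mass above $2^{-3n}$ with probability at most $\theta^g2^{6n}$. For $g=Cn$, with $C$ a large integer, this is summable in $n$.

It follows that for all large $n$, every ray contains at most $Cn+1$ vertices that are $2^{-n}$-large. For large $N$ and $\varepsilon\le2^{-N}$, the supremum in the statement is therefore at most $\sum_{n>N}(Cn+1)2^{-(n-1)\kappa}$.
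\end{proof}

The next lemma assumes no independence.

\begin{lemma}\label{div}
Let $Z_n\ge0$ be random variables with $\sup_n\bP(Z_n\le x)\to0$ as $x\downarrow0$. Let $g_n\ge0$ be non-decreasing functions with $\sum_ng_n(x)=\infty$ for every $x>0$. Then $\sum_ng_n(Z_n)=\infty$ a.s.
\end{lemma}

\begin{proof}
Suppose that $E=\{\sum_ng_n(Z_n)\le a\}$ has positive probability for some $a<\infty$. Choose $x>0$ with $\bP(Z_n\le x)\le\bP(E)/2$ for all $n$. Then $a\ge\sum_ng_n(x)\bP(E\cap\{Z_n>x\})=\infty$, a contradiction.
\end{proof}

\section{Compactness, and the proof of Theorem \ref{main}}\label{compact}

\subsection{Sufficiency}

For a finite set $F\subset\Br$, let
\[
r(F)=\sup_{z\in\cT^*}\ \sum_{v\notin F}M_v^\kappa\,\delta_v(o^v,\pi_vz).
\]

\begin{prop}\label{suff}
If {\rm(A)} holds and $({\rm B}_h)$ holds for some $h$, then $r(\varnothing)<\infty$ a.s. If $({\rm B}_h)$ holds for all $h$, then moreover $\inf_Fr(F)=0$ a.s.
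\end{prop}

\begin{proof}
Fix $h$ satisfying $({\rm B}_h)$, and put $G=Y\one\{H\le h\}+H\one\{H>h\}$. Then $Y\le G$ and $H\le h+G$. The hypotheses give
\[
\Lambda[G\wedge1]\le\Lambda[Y\wedge1]+\Lambda(H>h)<\infty,\qquad
\Lambda[G^{1/\kappa};G>1]\le h^{1/\kappa}\Lambda(Y>1)+\Lambda[H^{1/\kappa};H>h]<\infty .
\]
Consider the decorated point process of one spine. The variables $Z_n=\sum_{n<t\le n+1}G_t$, $n\ge0$, are the unit increments of a subordinator. They have a finite moment of order $1/\kappa$ by \cite[Theorem 25.3]{Sato}. Define $\eta$ by
\begin{equation}\label{eta}
\eta^\kappa=h+\sum_tR_{t-}^\kappa G_t\ \le\ h+\sum_{n\ge0}R_n^\kappa Z_n .
\end{equation}
Since $Z_n$ is independent of $R_n$, we have $\bE[(R_n^\kappa Z_n)^{1/\kappa}]=\bE[R_1]^n\,\bE[Z_0^{1/\kappa}]$, which decays geometrically. Hence $\bE[\eta]<\infty$. This uses Minkowski's inequality if $\kappa\le1$, and subadditivity of $x^{1/\kappa}$ if $\kappa>1$. Let $\eta_u$ be this variable for the spine $I_u$.

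Let $z\in\cT^*$. Only branch points on $[[\rho,\varphi z]]$ can have $\pi_vz\ne o^v$, and they lie on the spines of a single ray. On each such spine $I_u$, the path continues into $\cS_0^v$ at all its branch points $v$ except at most one, where it ends or leaves the spine. Thus the branch points of $I_u$ outside $F$ contribute at most
\begin{equation}\label{onespine}
\sum_{v\in I_u\setminus F}M_v^\kappa Y_v+\sup_{v\in I_u\setminus F}M_v^\kappa H_v
\end{equation}
to the sum defining $r(F)$. Their contribution is also at most $(P_u\eta_u)^\kappa$, since $Y_v\le G_v$ at the points passed and $H_v\le h+G_v$ at the exceptional point. Lemma \ref{rays} now gives $r(\varnothing)<\infty$.

Assume that $({\rm B}_h)$ holds for all $h$. We claim that, on each spine, \eqref{onespine} tends to zero as $F$ increases to $\Br$. The series converges by \eqref{eta}. For each $\varepsilon>0$ and each $n$, only finitely many atoms with $t\le n$ have $H_t>\varepsilon$, because $\Lambda(H>\varepsilon)<\infty$. Finally,
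\[
\sup_{t>n}R_{t-}^\kappa H_t\le hR_n^\kappa+\sum_{t>n}R_{t-}^\kappa G_t\longrightarrow0\qquad\text{as }n\to\infty.
\]
This proves the claim. Apply it to the finitely many $u$ with $P_u\eta_u>\varepsilon$. By Lemma \ref{rays}, all other spines together contribute an amount that tends to zero with $\varepsilon$, uniformly in $z$. Hence $\inf_Fr(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The map $z\mapsto(\varphi z,(\pi_vz)_v)$ identifies $\cT^*$ with a subset of the compact product $\cT\times\prod_vB^v$. This subset consists of all $(\sigma,(z_v))$ such that, for each $v\ne\sigma$, the coordinate $z_v$ is the point of $B^v$ assigned to the component of $\cT\setminus\{v\}$ containing $\sigma$. These components are open, so the subset is closed. Thus $\cT^*$ is compact in the product topology.

Let $d_F$ be given by \eqref{dstar} with the sum restricted to $F$. It is continuous in the product topology, and $0\le d^*-d_F\le2r(F)$. By Proposition \ref{suff}, $d^*$ is a uniform limit of such functions, so it is continuous too. Hence $(\cT^*,d^*)$ is compact.

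The space in which only the points of $F$ are replaced is the quotient of $(\cT^*,d_F)$. The natural map from $(\cT^*,d^*)$ onto it preserves $\mu$ and has distortion at most $2r(F)$. Since $r$ is decreasing in $F$, the stated convergence follows.
\end{proof}

\subsection{Necessity}

\begin{prop}\label{nec}
If $({\rm B}_h)$ fails for every $h>0$, then $\sup_vM_v^\kappa H_v=\infty$ a.s.
\end{prop}

\begin{proof}
For one spine, let $\zeta=\sup_tR_{t-}H_t^{1/\kappa}\in[0,\infty]$. We first show that $\bE[\zeta]=\infty$. Choose $s>0$ with $\bP(R_s>1/2)\ge1/2$, and let $E_y=\{H^{1/\kappa}>2y\}$.

If $\Lambda(E_y)=\infty$, then atoms in $E_y$ accumulate at time $0$, so $\zeta>y$ a.s. Otherwise, let $\tau$ be the time of the first atom in $E_y$, and let $R'\ge R$ be the product over the atoms outside $E_y$. The process $R'$ is independent of $\tau$ and agrees with $R$ before $\tau$. On $\{\tau\le s,\,R'_s>1/2\}$ we have $\zeta>y$. In both cases,
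\[
\bP(\zeta>y)\ge\tfrac12\big(1-e^{-s\Lambda(E_y)}\big).
\]
The hypothesis says that $\int_{y_0}^\infty\Lambda(E_y)\,dy=\infty$ for all $y_0>0$. As $\Lambda(E_y)$ is non-increasing in $y$, we get $\bE[\zeta]=\infty$.

Now fix $y>0$, and write $\zeta_u$ for the copy of $\zeta$ on $I_u$. For $k\ge1$,
\[
\bP\big(P_{u(k)}\zeta_{u(k)}>y\,\big|\,\omega_{u(0)},\ldots,\omega_{u(k-1)}\big)=g_k(kP_{u(k)}),\qquad\text{where } g_k(x)=\bP(\zeta>yk/x).
\]
Since $\bE[\zeta]=\infty$, we have $\sum_kg_k(x)=\infty$ for all $x>0$. By Proposition \ref{spine}(iii), the variables $kP_{u(k)}$ are positive and converge in law to a Gamma$(\beta)$ variable. So Lemma \ref{div} applies, and the conditional probabilities have infinite sum a.s.

By L\'evy's extension of the Borel--Cantelli lemma, $P_u\zeta_u>y$ for infinitely many $u$. As $P_u\zeta_u=\sup_{v\in I_u}M_vH_v^{1/\kappa}$ and $y$ is arbitrary, the proof is complete.
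\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
In case (ii), the diameter is at most $c\,{\rm diam}(\cT)+2r(\varnothing)$, which is finite by Proposition \ref{suff}. Suppose that $({\rm B}_h)$ holds and $({\rm B}_{h'})$ fails. Then $\Lambda(h'<H\le h)=\infty$. So infinitely many branch points $v$ on $\cT_0$ have $M_v\ge R_1$ and $H_v>h'$.

For each of them, pick $z_v\in B^v$ with $\delta_v(o^v,z_v)=H_v$. If $v$ is closer to the root than $w$, then $\pi_wz_v=o^w$, so $d^*(z_v,z_w)\ge R_1^\kappa h'>0$. Hence $\cT^*$ is not totally bounded.

In case (iii), either (A) fails or $({\rm B}_h)$ fails for all $h$. If (A) fails, the Poisson sum $\sum_{t\le1}Y_t$ is a.s.\ infinite, and $d^*(\rho,\Sigma_0)\ge R_1^\kappa\sum_{t\le1}Y_t$. If $({\rm B}_h)$ fails for all $h$, use Proposition \ref{nec} and the fact that $\cT^*$ contains an isometric copy of each $(B^v,M_v^\kappa\delta_v)$.
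\end{proof}

\begin{proof}[Proof of Corollary \ref{width}]
Write $H^\circ$ and $Y^\circ$ for the variables of the unscaled decoration. By \eqref{widtheq}, this is a self-similar replacement with $\kappa=\gamma/\alpha$ and
\[
H^{1/\kappa}=\bar q\,D^\alpha(H^\circ)^{\alpha/\gamma},\qquad Y=\bar q^{\,\kappa}D^\gamma Y^\circ .
\]
We have $\nu[\bar q]<\infty$. So if $\bE[(H^\circ)^{\alpha/\gamma}]<\infty$, then $({\rm B}_h)$ holds for all $h$. If this moment is infinite, restricting to $\{\bar q>1/2,\,D>1\}$ shows that $({\rm B}_h)$ fails for all $h$.

Suppose that the moment is finite. For $w>0$, the integral $\nu[(w\bar q^{\,\kappa})\wedge1]$ is infinite if $\kappa\le\beta$, and at most $C(1+w^{\beta/\kappa})$ if $\kappa>\beta$. The variable $(D^\gamma Y^\circ)^{\beta/\kappa}$ is integrable, since $Y^\circ\le H^\circ$ and $\beta<1$. Hence (A) holds if and only if $\kappa>\beta$ or $Y^\circ=0$ a.s. Finally, $\kappa>\beta$ is the same as $\gamma>\alpha-1$.
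\end{proof}

\section{Two-colour line-breaking, and the proofs of Theorems \ref{rules} and \ref{nogo}}\label{lines}

\subsection{General attachment rules}

\begin{proof}[Proof of Theorem \ref{rules}]
Make $B$ a pointed space by setting $x_0=o$ and letting $x_m$ be the tip of the $m$th segment. The rule commutes with scaling. By Proposition \ref{weights}, the marked subtree at $v$ therefore runs through the trees $\Delta_v^{\beta'}B_m^v$, $m\ge1$. Here the sequences $(B_m^v,m\ge1)$ are i.i.d.\ copies of $(B_m,m\ge1)$, independent of the labelled stable tree. The first branch of $\cS_m^v$ is attached to $x_m^v$ for $m\ge1$, and $\cS_0^v$ is attached to $o^v$.

Suppose that $B$ is a.s.\ compact. Form $\cT^*$ as in Corollary \ref{width}, with $\gamma=\beta'$ and $c=1$. Then $\cT_k^*$ is isometric to the subset of $\cT^*$ consisting of
\begin{itemize}
\item the points of $\cT_k\setminus\Br$;
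\item the sets $B_m^v$, for $v$ of degree $m+2\ge3$ in $\cT_k$;
\item the points $o^v$, for the remaining $v\in\cT_k\cap\Br$.
\end{itemize}

Note that $\alpha/\beta'=1/\beta$. If $\bE[H^{1/\beta}]<\infty$, then $\cT^*$ is compact, and $d^*$ is continuous in the product topology of Section \ref{compact}. The union $\bigcup_k\cT_k^*$ is dense in that topology. Indeed, it contains a dense subset of each $B^v$, the set $\bigcup_k\cT_k\setminus\Br$ is dense in $\cT$, and each $\pi_v$ is locally constant away from $v$.

Hence $\cT_k^*$ increases to $\cT^*$ in the Hausdorff metric, and the marked subtrees increase to the sets $B^v$. In particular, $\cT^*$ is an $\bR$-tree, and $\varphi$ is the required contraction. If the rule picks interior points of edges, then each $\cT_k^*$ is binary. Completing an increasing union of trees adds only leaves, so $\cT^*$ is binary too.

Conversely, if an increasing sequence of compact spaces has a compact Gromov--Hausdorff limit, then its covering numbers are bounded at every scale. Its union is then totally bounded. If $B$ is non-compact with positive probability, then a.s.\ some $\bigcup_mB_m^v$ is not totally bounded. If $B$ is a.s.\ compact and $\bE[H^{1/\beta}]=\infty$, then the marked subtrees have unbounded heights, by Proposition \ref{nec} and the proof of Corollary \ref{width}. In either case there is no compact limit.
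\end{proof}

\begin{remark}
Compactness of $B$ does not imply the moment condition. Glue the first $N$ segments end to end and all later ones to the root, where $N$ is independent of $(S_m')$. The increments $S'_{m+1}-S'_m$ are the lengths of disjoint branches of a Ford CRT, so they tend to zero and $B$ is compact. But $H\ge S'_N$, and $\bE[S'_m]=\Gamma(m+1-\beta')/(\beta'\Gamma(m))\to\infty$. So we can choose the law of $N$ to make $\bE[H]=\infty$.
\end{remark}

\subsection{Exchangeable replacements}

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $\cG$ be the $\sigma$-algebra generated by the distances $d(\rho,\Sigma_a)$ and $d(\Sigma_a,\Sigma_b)$. It determines the labelled stable tree, and it is unchanged by permuting labels. For distinct labels $a,b,e$, let $E_{abe}\in\cG$ be the event that $\Sigma_a,\Sigma_b,\Sigma_e$ lie in three different subtrees above $v=a\wedge b$. On this event, put
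\[
Z_{abe}=\Delta_v^{-\beta'}\big(\ell_v(\{a,b,e\})-\ell_v(\{a,b\})\big).
\]
On $E_{012}$, the two lengths are the second and the first weight of $v$. By Proposition \ref{weights}, the conditional law of $Z_{012}$ given $\cG$ is that of $S_2'-S_1'$. Widths do not depend on the labels. So, by exchangeability, the same holds for every $Z_{abe}$ on $E_{abe}$.

For a branch point $v$ on $[[\rho,\Sigma_0]]$, let $a$ and $b$ be the smallest labels in $\cS_1^v$ and $\cS_2^v$, and set $Z_v=Z_{ab0}$. This choice is $\cG$-measurable and ranges over a countable set. Given $\cG$, each $Z_v$ therefore has the law of the strictly positive variable $S'_2-S'_1$.

Adding a point to a spanned subtree increases its length by the distance from that point to the subtree. Since the subtree contains $o^v$, we get $\Delta_v^{\beta'}Z_v\le\delta_v(o^v,x_0^v)$. Hence
\begin{equation}\label{lower}
d^*(\rho,\Sigma_0)\ge\sum_{v\in\Br\cap[[\rho,\Sigma_0]]}\Delta_v^{\beta'}Z_v .
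\end{equation}
By \eqref{widtheq} and Proposition \ref{spine}(i),
\[
\sum_{v\in\Br\cap[[\rho,\Sigma_0]]}\Delta_v^{\beta'}\ge R_1^\beta\sum_{t\le1}\bar q_t^{\,\beta}D_t^{\beta'}=\infty\quad\text{a.s.},
\]
because $\nu[(\bar q^{\,\beta}D^{\beta'})\wedge1]=\infty$. Apply Lemma \ref{div} conditionally given $\cG$, with $g_v(x)=\Delta_v^{\beta'}x$. It shows that the right-hand side of \eqref{lower} is a.s.\ infinite.
\end{proof}

\begin{remark}
If the weights are given up, a compact binary replacement without labels does exist. Insert a Ford CRT scaled by $\Delta_v^{\beta'}$. Attach the heaviest subtree to its root, and the others to its labelled leaves in decreasing order of mass. Then $Y=0$ outside $\{\bar q\ge1/2\}$, a set of finite $\nu$-measure, so (A) holds. The conditions $({\rm B}_h)$ hold as in the proof of Corollary \ref{width}, and Theorem \ref{main}(i) applies.
\end{remark}

\section{Discrete decorated trees at the critical exponent}\label{discrete}

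Let $\gamma=\alpha-1$. By Corollary \ref{width}, a continuum replacement at this exponent has infinite diameter unless $x_0=o$. The introduction of \cite{SSS} leaves open what happens to discrete decorated trees in this case. We show that they converge to the stable tree itself, under a different normalisation. Diameter estimates for decorated Galton--Watson trees were obtained by Archer \cite{Arch}.

Let $\xi$ be an aperiodic offspring variable of mean $1$ such that $\bP(\xi>x)$ is regularly varying with index $-\alpha$. Let $T_n$ be the Galton--Watson tree conditioned to have $n$ vertices. Choose $b_n$ with $n\bP(\xi>b_n)\to1$, and put $h_n=n/b_n$. By Duquesne's theorem \cite{Duq}, the height process of $T_n$, rescaled by $n$ in time and $h_n$ in space, converges in law to a continuous process. Consequently $h_n^{-1}T_n\to\sigma\cT$ in law, for a constant $\sigma>0$.

For each $k\ge0$, fix the law of a compact metric space with a root and $k$ distinguished points. Let $H_k$ be its height. For $k\ge1$, let $Y_k$ be the distance from the root to one of the $k$ points, chosen uniformly. Give each vertex of $T_n$ with $k$ children an independent copy. Glue the root of the space at its $j$th child to its $j$th distinguished point. Call the result $T_n^{\rm dec}$, and set
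\[
m_n=\sum_{1\le k\le b_n}k\,\bP(\xi=k)\,\bE[Y_k].
\]

\begin{theorem}\label{disc}
Suppose that $\liminf_kk^{-\gamma}\bE[Y_k]>0$, and that $\sup_k\bE[(H_k/(k+1)^\gamma)^p]<\infty$ for some $p>\alpha/\gamma$. Then
\[
d_{\rm GH}\big((h_nm_n)^{-1}T_n^{\rm dec},\,h_n^{-1}T_n\big)\longrightarrow0\quad\text{in probability.}
\]
In particular, $(h_nm_n)^{-1}T_n^{\rm dec}\to\sigma\cT$ in law.
\end{theorem}

If $\bP(\xi>x)\sim Cx^{-\alpha}$ and $\bE[Y_k]\sim yk^\gamma$, then $m_n\sim yC\log n$, and distances are of order $n^\beta\log n$. Unlike in Corollary \ref{width}, we do not claim that the moment assumption here is optimal.

\begin{proof}
Put $a_n=b_n^\gamma$. For fixed $\varepsilon\in(0,1)$, regular variation gives $nb_n^{-\alpha}\bE[\xi^\alpha;\varepsilon b_n<\xi\le b_n]\to\alpha\log(1/\varepsilon)$. With the first hypothesis, this yields
\begin{equation}\label{small}
a_n=o(h_nm_n).
\end{equation}
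For a vertex $w$, let $|w|$ be its generation and $H(w)$ the height of its decoration. Let $L(w)$ be the distance from the root of $T_n^{\rm dec}$ to the root of that decoration. It is a sum of $|w|$ \emph{increments}, one for each strict ancestor of $w$.

Match each vertex with the points of its decoration. If the graph distance on $T_n$ is multiplied by $m_n$, this correspondence has distortion at most $4\max_wH(w)+4\max_w\big|L(w)-m_n|w|\big|$. We show that both maxima are $o(h_nm_n)$ in probability.

\medskip\noindent\emph{Step 1: tail estimates.} Let $\xi^*$ be the size-biased version of $\xi$, and let $Y^*=Y_{\xi^*}$. We use Karamata's theorem and Potter's bounds \cite{BGT}. Since $\gamma p>\alpha$, Markov's inequality gives, for $x\ge1/2$,
\begin{equation}\label{tails}
\bP(H_\xi>x)\le C\,\bP(\xi>x^{1/\gamma}),\qquad\bP(Y^*>x)\le Cx^{1/\gamma}\,\bP(\xi>x^{1/\gamma}).
\end{equation}
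Let $(X_N)$ be the random walk with steps distributed as $\xi-1$. The local limit theorem \cite{IL} gives $\sup_x\bP(X_N=x)\le C/b_N$, and $\bP(X_n=-1)\ge1/(Cb_n)$ for large $n$. By the cyclic lemma \cite[Chapter 6]{Pit}, the expected number of $w\in T_n$ with $H(w)>x$ is therefore at most $Cn\bP(H_\xi>x)$. Together with \eqref{tails} and Duquesne's theorem, this shows that
\[
E_A=\big\{\max_w|w|\le Ah_n,\ \max_wH(w)\le Aa_n\big\}
\]
satisfies $\lim_{A\to\infty}\liminf_n\bP(E_A)=1$. By \eqref{small}, this deals with $\max_wH(w)$.

Fix $A\ge1$. From now on constants may depend on $A$. By \eqref{tails}, for $1/(2a_n)\le s\le A$,
\begin{equation}\label{potter}
n\,\bP(H_\xi>sa_n)\le Cs^{-1-\alpha/\gamma},\qquad h_n\,\bP(Y^*>sa_n)\le Cs^{-5/4}.
\end{equation}
Let $\widehat Y=Y^*\one\{Y^*\le Aa_n\}$ and $\widehat m_n=\bE[\widehat Y]$. Then
\[
|\widehat m_n-m_n|\le Aa_n\bP(\xi^*>b_n)+(Aa_n)^{1-p}\,\bE[(Y^*)^p;\xi^*\le b_n]\le Ca_n/h_n .
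\]
By \eqref{small}, we may thus replace $m_n|w|$ by $\widehat m_n|w|$ on $E_A$. The sequence $a_n^2/h_n$ is regularly varying with index $\beta>0$. Integrating \eqref{potter} therefore gives $h_n\bE[\widehat Y^2]\le Ca_n^2$.

\medskip\noindent\emph{Step 2: counting vertices.} A forest of $z\ge1$ independent Galton--Watson trees has $N$ vertices with probability $(z/N)\bP(X_N=-z)$. On $\{X_N=-z\}$, one of the two halves of the walk has increment at most $-z/2$. Markov's inequality, the standard estimate $\bE|X_N|\le Cb_N$ and the local bound above give $\bP(X_N=-z)\le C/z$. So the probability for the forest is at most $C/N$, whatever $z$ is. On the other hand, a single tree has $n$ vertices with probability at least $1/(Cnb_n)$.

Apply the many-to-one formula along the ancestral line of $w$. The vertices off this line form a forest of total size $n-|w|-1$. For $n$ large, $g\le Ah_n$, any Borel set $\Gamma\subset\bR^g$ and any $x\in\bR$, we obtain
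\begin{equation}\label{mto}
\bE\,\#\{w\in T_n\colon|w|=g,\ \text{increments in }\Gamma,\ H(w)>x\}\le Cb_n\,\bP\big((Y_1^*,\ldots,Y_g^*)\in\Gamma\big)\,\bP(H_\xi>x),
\end{equation}
where the $Y_i^*$ are independent copies of $Y^*$.

\medskip\noindent\emph{Step 3: upper bound.} Let $y_j=Aa_n2^{-j}$, and let $J$ be the first index with $y_J\le1$. An increment has \emph{level} $j<J$ if it lies in $(y_{j+1},y_j]$, and level $J$ if it is at most $y_J$. Let $L_j(w)$ be the sum of the increments of level $j$, and let $e_j=\bE[Y^*;Y^*\text{ has level }j]$. Then $\sum_je_j=\widehat m_n$, and $L=\sum_jL_j$ on $E_A$.

Fix $\lambda\ge1$. For $j<J$, call $w$ \emph{$j$-bad} if
\[
|w|\le Ah_n,\qquad H(w)>y_{j+1},\qquad L_j(w)>e_j|w|+\lambda y_j2^{3j/4}.
\]
By \eqref{potter}, the level-$j$ parts of at most $Ah_n$ copies of $Y^*$ have total variance at most $Cy_j^22^{5j/4}$. Bernstein's inequality, \eqref{potter} and \eqref{mto} bound the expected number of $j$-bad vertices by
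\[
C\,2^{j(1+\alpha/\gamma)}\exp\big(-\lambda2^{j/4}/C\big).
\]
The sum over $j$ tends to zero as $\lambda\to\infty$, uniformly in $n$.

Suppose that $E_A$ holds and no vertex is $j$-bad. Given a vertex $w$ with $L_j(w)>0$, let $w'$ be its last ancestor that contributes an increment of level $j$. Then $H(w')>y_{j+1}$, so
\[
L_j(w)\le L_j(w')+y_j\le e_j|w|+(\lambda+1)y_j2^{3j/4}.
\]
For level $J$, use Hoeffding's inequality and \eqref{mto} with $x=-1$. The expected number of $w$ with $|w|\le Ah_n$ and $L_J(w)>e_J|w|+a_n$ is at most $Cn\exp(-2a_n^2/(Ah_n))$, which tends to zero.

Summing over levels gives $L(w)\le\widehat m_n|w|+C\lambda a_n$ for all $w$ on $E_A$, outside an event of arbitrarily small probability when $\lambda$ and $n$ are large. By \eqref{small}, this is the required upper bound.

\medskip\noindent\emph{Step 4: lower bound.} Fix $\varepsilon>0$. Call $w$ \emph{good} if $L(w')\ge\widehat m_n|w'|-\varepsilon h_nm_n$ for every ancestor $w'$ of $w$, including $w$ itself. Apply Kolmogorov's inequality to sums of copies of $\widehat Y\le Y^*$, and use \eqref{mto} with $x=-1$. The expected number of vertices with $|w|\le Ah_n$ that are not good is at most
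\[
Cn\,a_n^2/(\varepsilon h_nm_n)^2=o(n).
\]
On $E_A$, every vertex $w$ is therefore within $o(n)$ steps of a good vertex $\widetilde w$ in depth-first order, uniformly and in probability. The limit of the height process is continuous, so the graph distance between $w$ and $\widetilde w$ is $o(h_n)$, again uniformly and in probability. If $w'$ is their last common ancestor, then
\[
L(w)\ge L(w')\ge\widehat m_n|w'|-\varepsilon h_nm_n\ge\widehat m_n|w|-(\varepsilon+o(1))h_nm_n .
\]
Letting $\varepsilon\downarrow0$ and then $A\to\infty$ completes the proof.
\end{proof}

\end{document}
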